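# A short proof of the Godefroy–Kalton–Li lifting theorem for quotients of L¹

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godefroy, Kalton and Li proved that if two small subspaces of L¹ have almost isometric quotients, then an almost isometric automorphism of L¹ moves one subspace close to the other. We give a short proof of a stronger statement. The automorphism is an isometry, any distortion below 2 is allowed, and the lifting error is optimal. Two independent sections give short proofs, with better constants, of their quantitative Alspach theorem and of their counterexample for subspaces.

## 1. Introduction

Let $L^1=L^1(\Omega,m)$ be real or complex, with $m$ a probability measure. Subspaces are closed, and isometries are linear but not necessarily surjective. We write $B_X$ for the unit ball of $X$, $Q_X:L^1\to L^1/X$ for the quotient map, and $d_H$ for the Hausdorff distance.

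A subspace $X\subset L^1$ is **small** if there is no set $A$ of positive measure such that $f\mapsto 1_Af$ maps $X$ onto $L^1(A)$. The main lifting theorem of [GKL] is the following. (We use the numbering of the arXiv version.)

**Theorem** ([GKL, Theorem IV.3]). *Let $X,Y$ be small, and let $S$ be an isomorphism of $L^1/X$ onto $L^1/Y$ with $\|S\|,\|S^{-1}\|<1+\delta$, where $\delta<1/25$. Then there is an invertible operator $U$ on $L^1$ with*
$$\|U\|\,\|U^{-1}\|\le\frac{1+\delta}{1-25\delta},\qquad d_H(U(B_X),B_Y)\le\frac{71\delta}{1-25\delta}.$$

The only earlier proof I know is the original one. It uses Kalton's representation of operators by random measures, his results on their atomic parts, the Bukhvalov–Lozanovskii theorem and a Daugavet equation. It lifts $S$ and $S^{-1}$ to $(L^1)^{**}$, and returns to $L^1$ through a Baire category lemma for L-embedded spaces.

We prove the following without any of these tools.

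**Theorem 1.** *Let $X,Y$ be small, and let $S$ be an isomorphism of $L^1/X$ onto $L^1/Y$ with $\|S^{-1}\|=1$ and $\|S\|=1+\varepsilon<2$. Then there is a surjective isometry $U$ of $L^1$ such that*
$$\|SQ_X-Q_YU\|\le\varepsilon,\qquad d_H(U(B_X),B_Y)\le2\varepsilon .$$

To recover the theorem of [GKL], apply Theorem 1 to $\|S^{-1}\|S$, for which $\varepsilon<2\delta+\delta^2$. This gives $\|U\|\|U^{-1}\|=1$ and $d_H\le4\delta+2\delta^2$, for every $\delta\le\sqrt2-1$. The first estimate in Theorem 1 cannot be improved for any $S$, since $\|SQ_X\|=1+\varepsilon$ and $\|Q_YU\|\le1$.

**Method.** We write $L^\infty=C(K)$ and consider the pairs of points $(s,t)$ at which $(S^*f)(s)$ is approximately a fixed unimodular multiple of $f(t)$. This relation contains the graph of a homeomorphism of $K$, which gives the isometry. The proof needs only the representation $L^\infty=C(K)$, elementary duality, the Riesz and Radon–Nikodym theorems, and two short lemmas proved below.

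**Credit.** Matching points by peak functions and representing measures is the method of Amir [Am] and Cambern [C]. Approximation of isomorphisms by isometries or weighted compositions was obtained by Benyamini [B] for metrizable $K$, and by Galego and Porto da Silva [GP] for extremely regular subspaces. Such subspaces have peak functions at every prescribed point. The definition of smallness only supplies one somewhere in each open set, and we do not use those results.

The averaging in Lemma 2 is the device of Kadets and Popov [KP, Lemma 1.4]. For the relation of smallness to their theory of rich subspaces, see [KSW] and [L]. Lemma 3 is Gleason's [G].

**What is new.** The new contributions are the proof of the lifting theorem, the range $\varepsilon<1$, and the optimal lifting error. An isometry with much worse estimates, for very small $\varepsilon$, also follows by combining Theorems IV.3 and II.7 of [GKL].

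Sections 2 and 3 contain the whole proof of Theorem 1. Sections 4 and 5 treat the other principal results of [GKL].

## 2. Two lemmas

We identify $L^\infty$, as a Banach algebra and lattice, with $C(K)$, where $K$ is the Stone space of the measure algebra. Sets of positive measure correspond to nonempty clopen subsets of $K$, and these form a base. The compact space $K$ is extremally disconnected, which means that disjoint open sets have disjoint closures. We regard the annihilator $X^\perp=(L^1/X)^*$ as a subspace of $C(K)$.

**Lemma 2.** *Let $X$ be small.*

*(a) For every nonempty clopen $A\subset K$ and every $\eta>0$, there are $g\in C(K)$ and $h\in X^\perp$ with $0\le g\le1_A$, $\|g\|=1$ and $\|g-h\|<\eta$.*

*(b) If $H\subset K$ is closed, $c>0$, and $\sup_H|h|\ge c\|h\|$ for all $h\in X^\perp$, then $H=K$.*

*Proof.* (a) If $m(B)>0$, the restriction map $X\to L^1(B)$ is not onto. Hence its adjoint $L^\infty(B)\to L^\infty/X^\perp$ is not bounded below. So every nonempty clopen set supports norm-one functions arbitrarily close to $X^\perp$. After multiplication by a unimodular scalar, such a function takes the value 1.

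Fix $n$ and put $A_0=A$. For $j=1,\dots,n$, choose a norm-one function $g_j$ supported in $A_{j-1}$ with $\operatorname{dist}(g_j,X^\perp)<1/n$, and a nonempty clopen set $A_j\subset A_{j-1}$ on which $|g_j-1|<1/n$. Then
$$|g_j-1_{A_j}|\le \tfrac1n+1_{A_{j-1}\setminus A_j}.$$
The sets $A_{j-1}\setminus A_j$ are disjoint. So $g=\frac1n\sum_{j=1}^n1_{A_j}$ is within $2/n$ of $\frac1n\sum_jg_j$, and $\operatorname{dist}(g,X^\perp)<3/n$. Also $0\le g\le1_A$, and $g=1$ on $A_n$. Take $n>3/\eta$.

(b) Otherwise, apply (a) to a nonempty clopen set disjoint from $H$. This gives $\eta\ge c(1-\eta)$ for every $\eta>0$, which is impossible. ∎

**Lemma 3** (Gleason). *If $\Gamma$ is compact Hausdorff and $p:\Gamma\to K$ is a continuous surjection, then $p$ maps some closed set $\Delta\subset\Gamma$ bijectively onto $K$.*

*Proof.* By compactness and Zorn's lemma, there is a minimal closed $\Delta$ with $p(\Delta)=K$. Let $V_1,V_2$ be disjoint relatively open subsets of $\Delta$. The open sets $O_i=K\setminus p(\Delta\setminus V_i)$ are disjoint, so their closures are disjoint. The closed set $(\Delta\setminus V_i)\cup(\Delta\cap p^{-1}(\overline{O_i}))$ is mapped onto $K$, so it equals $\Delta$. Thus $p(V_i)\subset\overline{O_i}$, and $p$ is injective on $\Delta$. ∎

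## 3. Proof of Theorem 1

The adjoint $\Phi=S^*$ maps $Y^\perp$ onto $X^\perp$, and
$$\|f\|\le\|\Phi f\|\le(1+\varepsilon)\|f\|\qquad(f\in Y^\perp).$$
Let $\mathbb T$ be the set of scalars of modulus one. Consider the compact set
$$\Gamma=\{(s,t,\theta)\in K\times K\times\mathbb T:\ |\Phi f(s)-\theta f(t)|\le\varepsilon\|f\|\ \text{ for all }f\in Y^\perp\},$$
and the projections $p_1(s,t,\theta)=s$ and $p_2(s,t,\theta)=t$.

**Step 1: $p_2(\Gamma)=K$.**

Fix $t\in K$, a clopen neighbourhood $A$ of $t$, and $\eta>0$. Take $g$ and $h\in Y^\perp$ from Lemma 2(a), applied to $Y$. Choose $s\in K$ with
$$|\Phi h(s)|=\|\Phi h\|\ge\|h\|>1-\eta.$$
By the Hahn–Banach and Riesz theorems, there is a measure $\mu$ on $K$ with $\|\mu\|\le1+\varepsilon<2$ and $\Phi f(s)=\int f\,d\mu$ for all $f\in Y^\perp$. Write $\int g\,d\mu=r\theta$ with $r\ge0$ and $\theta\in\mathbb T$. Then $r\ge1-3\eta$.

For $f\in Y^\perp$ with $\|f\|\le1$, we have
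$$\Phi f(s)-\theta f(t)=\int(1-g)f\,d\mu+(r-1)\theta f(t)+\int g\,(f-f(t))\,d\mu .$$
The first term has modulus at most $\|\mu\|-\int g\,d|\mu|\le1+\varepsilon-r$. Since $(1-r)+|r-1|\le6\eta$, it follows that
$$|\Phi f(s)-\theta f(t)|\le\varepsilon+6\eta+2\sup_A|f-f(t)| .$$
The pair $(s,\theta)$ depends on $(A,\eta)$ but not on $f$. As $A$ shrinks to $t$ and $\eta\to0$, these pairs have a cluster point $(s_0,\theta_0)\in K\times\mathbb T$. By continuity of $f$ and $\Phi f$, we get $(s_0,t,\theta_0)\in\Gamma$.

**Step 2: for closed $\Delta\subset\Gamma$, we have $p_1(\Delta)=K$ if and only if $p_2(\Delta)=K$.**

Suppose $p_2(\Delta)=K$. Given $f\in Y^\perp$, choose $(s,t,\theta)\in\Delta$ with $|f(t)|=\|f\|$. Then
$$|\Phi f(s)|\ge(1-\varepsilon)\|f\|\ge\frac{1-\varepsilon}{1+\varepsilon}\|\Phi f\|.$$
Since $\Phi$ maps onto $X^\perp$, Lemma 2(b) for $X$ gives $p_1(\Delta)=K$.

Suppose $p_1(\Delta)=K$. Given $f\in Y^\perp$, choose $(s,t,\theta)\in\Delta$ with $|\Phi f(s)|=\|\Phi f\|\ge\|f\|$. Then $|f(t)|\ge(1-\varepsilon)\|f\|$. Lemma 2(b) for $Y$ gives $p_2(\Delta)=K$.

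**Step 3: the isometry.**

By Step 1 and Lemma 3, $p_2$ maps some closed $\Delta\subset\Gamma$ bijectively onto $K$. By Step 2 and Lemma 3, $p_1$ maps some closed $\Delta'\subset\Delta$ bijectively onto $K$. By Step 2 again, $p_2(\Delta')=K$. So both projections are homeomorphisms of $\Delta'$ onto $K$. Therefore
$$\Delta'=\{(s,\sigma(s),w(s)):s\in K\},$$
where $\sigma$ is a homeomorphism of $K$ and $w:K\to\mathbb T$ is continuous. The formula $Wf=w\cdot(f\circ\sigma)$ defines a surjective isometry of $C(K)=L^\infty$. Since $\Delta'\subset\Gamma$,
$$\|\Phi f-Wf\|\le\varepsilon\|f\|\qquad(f\in Y^\perp).\tag{1}$$

We check that $W$ is an adjoint. The map $f\mapsto f\circ\sigma$ is an order automorphism of $L^\infty$, so it preserves infima. Hence, if measurable sets $E_n\subset\Omega$ decrease to $\emptyset$, then $|W1_{E_n}|$ decreases to 0 almost everywhere. So for $u\in L^1$, the set function $E\mapsto\int u\,W1_E\,dm$ is countably additive and vanishes on null sets. Let $Uu\in L^1$ be its density. Then $U^*=W$, so $U$ is a surjective isometry of $L^1$.

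**Step 4: the estimates.**

The adjoint of $SQ_X-Q_YU$ is $\Phi-W|_{Y^\perp}$. So (1) says that $\|SQ_X-Q_YU\|\le\varepsilon$. For $x\in B_X$ and $y\in B_Y$, it follows that
$$\operatorname{dist}(Ux,Y)=\|Q_YUx\|\le\varepsilon,$$
$$\operatorname{dist}(y,UX)=\|Q_XU^{-1}y\|\le\|SQ_XU^{-1}y\|\le\varepsilon .$$
Finally, $\operatorname{dist}(v,B_Z)\le2\operatorname{dist}(v,Z)$ whenever $\|v\|\le1$ and $Z$ is a subspace. Indeed, normalizing a vector $z\in Z$ with $\|z\|>1$ moves it by $\|z\|-1\le\|z-v\|$. Hence $d_H(U(B_X),B_Y)\le2\varepsilon$. ∎

### Exact liftings

The exact lifting result [GKL, Corollary IV.8] follows with explicit constants. Say that $Y$ has the *$\lambda$-lifting property* if every operator $D:L^1\to L^1/Y$ equals $Q_Y\widetilde D$ for some operator $\widetilde D$ on $L^1$ with $\|\widetilde D\|\le\lambda\|D\|$.

**Corollary 4.** *In Theorem 1, suppose that $Y$ has the $\lambda$-lifting property and $\lambda\varepsilon<1$. Then there is an invertible operator $T$ on $L^1$ with $Q_YT=SQ_X$, $T(X)=Y$ and $\|T\|\|T^{-1}\|\le(1+\lambda\varepsilon)/(1-\lambda\varepsilon)$.*

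*Proof.* Lift $D=SQ_X-Q_YU$ and put $T=U+\widetilde D$. Since $\|T-U\|\le\lambda\varepsilon<1$, the operator $T$ is invertible with the stated bound. Comparing kernels in $Q_YT=SQ_X$ gives $T(X)=Y$. ∎

## 4. Almost isometric embeddings of L¹

Part (a) below is Dor's theorem [D], reproved as [GKL, Theorem II.3]. Part (b) is a quantitative form of Alspach's theorem [Al]. The bound stated in [GKL, Theorem II.7] is $13(\alpha-1)$ for $\alpha\le1.08$.

The weights (2) and the proof of (a) follow Dor's method. The simplification lies in (b), where thresholding the weights at $1/2$ replaces the random-measure representation and the successive reductions of [GKL].

**Theorem 5.** *Let $T$ be an operator on $L^1[0,1]$ with $\|f\|\le\|Tf\|\le\alpha\|f\|$ for all $f$.*

*(a) If $\alpha<\sqrt2$, the range of $T$ is complemented.*

*(b) If $\alpha\le5/4$, there is an isometry $J$ of $L^1$ into itself with $\|T-J\|\le4(\alpha-\alpha^{-1})\le8(\alpha-1)$.*

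For larger $\alpha$ one has the trivial bound $\|T-I\|\le\alpha+1$.

*Proof.* Let $\mathcal D_n$ be the partition into dyadic intervals of length $2^{-n}$, and let $L_n$ be the span of their indicators. Weak and weak* limits in $n$ are taken along a fixed free ultrafilter.

Given $c_D\ge0$ for $D\in\mathcal D_n$, put $M=\sum c_Dm(D)$. Averaging over signs and using Cauchy–Schwarz twice, we get
$$M\le\mathbb E\Big\|\sum\pm c_DT1_D\Big\|\le\int\Big(\sum c_D^2|T1_D|^2\Big)^{1/2}\le(\alpha M)^{1/2}\Big(\int\max_Dc_D|T1_D|\Big)^{1/2}.$$
Thus $\int\max_Dc_D|T1_D|\ge M/\alpha$.

The vectors $(\int e_D|T1_D|)_{D\in\mathcal D_n}$, where $e_D\in L^\infty$, $e_D\ge0$ and $\sum e_D\le1$, form a compact convex set. Its support function at a real vector $c$ is $\int\max_Dc_D^+|T1_D|$, which is at least $\alpha^{-1}\sum c_Dm(D)$. By separation, we can choose functions $e_D$ for every $n$ with
$$e_D\ge0,\qquad\sum_{D\in\mathcal D_n}e_D\le1,\qquad\int e_D|T1_D|=\frac{m(D)}\alpha.\tag{2}$$

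(a) Define contractions on $L^1$ by
$$V_nu=\sum_{D\in\mathcal D_n}\frac{1_D}{m(D)}\int u\,e_D\,\overline{\operatorname{sgn}T1_D}.$$
For $D\in\mathcal D_n$, the function $\alpha V_nT1_D$ equals 1 on $D$ and has norm at most $\alpha^2m(D)$. Hence $\|\alpha V_nTf-f\|\le(\alpha^2-1)\|f\|$ on $L_n$.

Let $Vu$ be the image of the weak* limit of $V_nu$ under the standard norm-one projection $(L^1)^{**}\to L^1$. Then $\|\alpha VT-I\|\le\alpha^2-1<1$. So $VT$ is invertible, and $T(VT)^{-1}V$ is a projection onto the range of $T$.

(b) Put $\beta=\alpha-\alpha^{-1}$, so that $2\beta<1$. For each dyadic interval $D$, let $b_D\in L^\infty$ be the weak* limit of
$$b_D^n=\sum_{E\in\mathcal D_n,\ E\subset D}e_E.$$
For large $n$, (2) gives
$$\int(1-b_D^n)|T1_D|\le\sum_{E\in\mathcal D_n,\ E\subset D}\int(1-e_E)|T1_E|\le\beta\,m(D),$$
and the same bound holds for $b_D$. Moreover $0\le b_D\le1$, $b_E\le b_D$ if $E\subset D$, and $b_D+b_E\le1$ if $D\cap E=\emptyset$.

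Put $G_D=\{b_D>1/2\}$. Up to null sets, these sets increase with $D$ and are disjoint for disjoint intervals. They also satisfy
$$\int_{G_D^c}|T1_D|\le2\beta\,m(D).$$

Define $R_n:L_n\to L^1$ by $R_n1_D=1_{G_D}T1_D$ for $D\in\mathcal D_n$. Then $\|R_n\|\le\alpha$ and $\|R_n-T|_{L_n}\|\le2\beta$. Also $|R_nf|\le\|f\|_\infty F$, where $F=\sup_n\sum_{D\in\mathcal D_n}|T1_D|$ is integrable by monotone convergence. So the weak limit $Rf$ of $R_nf$ exists for each dyadic step function $f$. It extends to an operator with $\|R\|\le\alpha$ and $\|R-T\|\le2\beta$.

Each $R1_D$ vanishes off $G_D$, so disjoint intervals have disjoint images. Hence $1_D\mapsto\|R1_D\|$ extends to a bounded linear functional on $L^1$, represented by some $\rho\in L^\infty$. We get
$$\|Rf\|=\int|f|\rho,$$
first for dyadic step functions and then for all $f$. Consequently $1-2\beta\le\rho\le\alpha\le1+2\beta$. The operator $Jf=R(f/\rho)$ is an isometry, and
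$$\|Rf-Jf\|=\int|f|\,|\rho-1|\le2\beta\|f\|.$$
Thus $\|T-J\|\le4\beta$. ∎

## 5. The counterexample for subspaces

Here the scalars are real. The next result is [GKL, Theorem V.1] with the constant $1/2$ replaced by 2. This is optimal, since always $\|T-J\|\le2+\varepsilon$. The space is essentially that of [GKL]. The simplification is an explicit choice of $T$.

Like [GKL], we use Hardin's extension theorem [H, Corollary 4.3]: *if $X\subset L^1$ contains the constants and generates the σ-algebra, then every isometry $X\to L^1$ extends uniquely to an isometry $L^1\to L^1$.*

**Theorem 6.** *There is a subspace $X$ of $L^1[0,1]$ with the following properties.*

*(a) Every isometry $X\to L^1$ extends uniquely to an isometry $L^1\to L^1$.*

*(b) For every $\varepsilon>0$ there is $T:X\to L^1$ with $\|f\|\le\|Tf\|\le(1+\varepsilon)\|f\|$ for all $f\in X$, such that $\|T-J\|\ge2$ for every isometry $J:X\to L^1$.*

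*Proof.* For $1<p<2$, let $\xi_p$ have characteristic function $e^{-|t|^p}$. As $p\downarrow1$, $\xi_p$ converges in law to a Cauchy variable. So $\mathbb E|\xi_p|\to\infty$, and $Z_p=\xi_p/\mathbb E|\xi_p|$ tends to 0 in probability.

For $k\ge1$, choose $p_k$ with $\mathbb P(|Z_{p_k}|>2^{-k})\le2^{-k}$. By the law of large numbers, choose $N_k$ so that independent copies $Z_{k,1},\dots,Z_{k,N_k}$ of $Z_{p_k}$ satisfy
$$\Big\|\frac1{N_k}\sum_j|Z_{k,j}|-1\Big\|_1\le\frac1k.\tag{3}$$
Realize all the $Z_{k,j}$ as the coordinates of a product probability space $\Omega$. Both $L^1(\Omega)$ and a countable $\ell_1$-sum of copies of it are isometric to $L^1[0,1]$.

Let $X_0$ be the constants, let $X_k=\operatorname{span}_jZ_{k,j}$, and let $X$ be the closed span of all these spaces. Hardin's theorem gives (a).

Let $u\in X_0+\dots+X_{k-1}$ and $v\in X_k$. Then $v$ is symmetric, independent of $u$, and distributed as $\|v\|Z_{p_k}$. With $B=\{|v|>2^{-k}\|v\|\}$, we have
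$$\|u+v\|=\mathbb E\max(|u|,|v|)\ge\mathbb E|u|1_{B^c}+\mathbb E|v|1_B\ge(1-2^{-k})(\|u\|+\|v\|).\tag{4}$$

Fix $n\ge1$. Define $T$, with values in $\big(\bigoplus_{k\ge n}L^1(\Omega)\big)_{\ell_1}$, on finite sums of elements $f_k\in X_k$ by
$$T\Big(\sum_kf_k\Big)=(f_0+\dots+f_n,\ f_{n+1},\ f_{n+2},\ \dots).$$
Since $\prod_{k>n}(1-2^{-k})\ge1-2^{-n}$, iterating (4) gives
$$\|f\|\le\|Tf\|\le(1-2^{-n})^{-1}\|f\|.$$
So $T$ extends to $X$, and it has the required norm bounds when $n$ is large.

Let $J$ be an isometry of $X$ into the same $\ell_1$-sum. Extend it to $L^1(\Omega)$ by (a), and let $J_k$ be its $k$-th coordinate. Two functions $f,g$ are disjoint exactly when $\|f+g\|+\|f-g\|=2\|f\|+2\|g\|$. So $J$, and hence each contraction $J_k$, preserves disjointness. As in Section 4, $\|J_kf\|=\int|f|\rho_k$ for some $0\le\rho_k\le1$. Moreover $\sum_k\int\rho_k=\|J1\|=1$.

By (3), for each $k>n$ some $Z=Z_{k,j}$ satisfies
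$$\|J_kZ\|\le\gamma_k:=\int\rho_k+\frac1k.$$
The unit vector $TZ$ lies entirely in coordinate $k$, while the unit vector $JZ$ has mass at most $\gamma_k$ there. Hence $\|TZ-JZ\|\ge2(1-\gamma_k)$. Since $\gamma_k\to0$, we conclude that $\|T-J\|\ge2$. ∎
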